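\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OM}{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\begin{center}
{\Large \bf Hamiltonian hypersurfaces of the cross polytope

\smallskip
and oriented matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small {\sc Abstract:}
We classify all closed submanifolds of codimension one in the boundary
complex of the $d$-dimensional cross polytope, for every $d$.
Each of them is a sphere or a product of two spheres.
The spheres correspond to lopsided sets. All the others are automatically
centrally-symmetric, and they correspond bijectively to the dual pairs of
uniform oriented matroids on $d$ elements.
This determines all $k$-Hamiltonian $2k$-manifolds in the first nontrivial
``regular case'' $d=2k+2$ of Sparla's inequality, and all
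centrally-symmetric triangulations of $S^k\times S^l$ with the minimum
number of vertices. They are all tight. For $k=l$ their number grows doubly
exponentially with $k$. We also decide for which $k,l$ one of them has a
vertex-transitive cyclic or dihedral group.
}

\subsection*{1. Introduction and results}
A subcomplex of the boundary complex of a convex polytope is
{\sf $k$-Hamiltonian} if it has all the faces of the polytope of dimension at
most $k$. Looking for $1$-Hamiltonian surfaces in the simplex or in the cross
polytope is the classical genus problem for their edge graphs \cite{R},
\cite{JR}. The higher-dimensional problem is treated in \cite{Ku} and, for
the cross polytope $\beta^d$, by F.~Effenberger and W.~K\"uhnel \cite{EK}.
The Euler characteristic of a $k$-Hamiltonian $2k$-manifold in $\beta^d$ is
prescribed by the equation
$$g:=\frac{(-1)^k}{2}(\chi-2)=\prod_{j=0}^{k}\frac{d-2j-1}{2j+1},$$
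which is the case of equality in an inequality of E.~Sparla \cite{Sp1},
\cite{Sp2}. The values of $d$ with an integral $\chi$ are the
{\it regular cases}. For $d=2k+1$ the manifold is $\partial\beta^d$ itself.
The first case with nontrivial topology is $d=2k+2$ with ``genus'' $g=1$.
For $k\geq1$ the value $d=2k+3$ is not regular, since
$4^{k+1}/\binom{2k+2}{k+1}$ has an odd prime in its denominator.
The next case $d=2k+4$ was realized for $k=2$ in \cite{EK}.

\medskip
If $d=2k+2$ then the manifold has codimension one in $\partial\beta^d$.
We call a nonempty subcomplex of $\partial\beta^d$ a {\sf hypersurface} if it
is a closed manifold of dimension $d-2$, connected or not.
Hypersurfaces also arise from a second problem. A triangulation is
{\sf centrally-symmetric} if it has a fixed point free simplicial involution.
If it has $2d$ vertices then it is a subcomplex of $\partial\beta^d$.
Therefore a centrally-symmetric triangulation of $S^k\times S^l$ needs at
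least $2(k+l+2)$ vertices, and in the case of equality it is a hypersurface.

\medskip
The previous work on such triangulations consists of constructions and of
computer searches under symmetry assumptions. A series for $k=1$ is due to
W.~K\"uhnel and G.~Lassmann \cite{KL}. The first example for $S^2\times S^2$
was found in \cite{Sp1}, and exactly three examples with a vertex-transitive
cyclic group exist \cite{LS}. F.~H.~Lutz \cite{Lu} compiled a census of
vertex-transitive examples with up to 20 vertices. Infinite series were asked
for in \cite[Section 6]{EK}. Then S.~Klee and I.~Novik \cite{KN} constructed
one example for every pair $k,l$, and A.~Wang and H.~Zheng \cite{WZ} gave
an alternative construction.

\medskip
Here we determine all hypersurfaces, with no assumption on their topology,
symmetry or neighborliness. The answer is in terms of two notions from the
theory of sign vectors, which are recalled in Sections 2 and 4.

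\subparagraph{Main Theorem}
\begin{enumerate}
\item {\it For $d\geq3$ every hypersurface in $\partial\beta^d$ is PL
homeomorphic to $S^{d-2}$ or to a product $S^k\times S^l$ with $k+l=d-2$.
The spheres correspond bijectively to the complementary pairs of nontrivial
lopsided subsets of $\{+,-\}^d$. The products are centrally-symmetric, and
they correspond bijectively to the dual pairs of uniform oriented matroids of
ranks $k+1$ and $l+1$ on $\{1,\dots,d\}$.}
\item {\it Let $1\leq k\leq l$. The combinatorial types of
centrally-symmetric triangulations of $S^k\times S^l$ with $2(k+l+2)$
vertices correspond bijectively to the uniform oriented matroids of rank
$k+1$ on $k+l+2$ elements, up to relabeling, reorientation and, if $k=l$,
duality. All of them are $k$-Hamiltonian and tight. For $k=l$ they are
precisely the $k$-Hamiltonian $2k$-manifolds in $\beta^{2k+2}$.}
\item {\it The number $N(k,l)$ of these combinatorial types satisfies
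$$\log_2\log_2 N(k,k)=2k-O(\log k).$$}
\end{enumerate}

This is a combination of Theorems 1--4 and Proposition 3 below.
Thus the $k$-Hamiltonian $2k$-manifolds in $\beta^d$ are classified for all
$k$ and all $d\leq2k+3$. The regular cases $d\geq2k+4$ are not settled here.
The example of Klee and Novik is the one belonging to the alternating
oriented matroid. Table 1 lists the numbers of types in low dimensions.

\begin{center}{\small
\begin{tabular}{|l||r|r|}\hline
manifold & vertices & combinatorial types\\ \hline
$S^1\times S^l$ & $2l+6$ & 1\\
$S^2\times S^2$ & 12 & 4\\
$S^2\times S^3$ & 14 & 11\\
$S^2\times S^4$ & 16 & 135\\
$S^2\times S^5$ & 18 & 4382\\
$S^3\times S^3$ & 16 & between 1314 and 2628\\ \hline
\end{tabular}}

\medskip
Table 1: Minimal centrally-symmetric triangulations of sphere products
\end{center}

The combinatorial side of the argument goes back to J.~Lawrence \cite{La},
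who introduced lopsided sets and used them to characterize uniform oriented
matroids; compare also \cite{GW}. Lemmas 1 and 2 and Proposition 1 belong to
that theory, see \cite{La}, \cite{BCDK}. We prove them in the form in which
they are needed. A relation between lopsided sets and partial shellings of
the cross polytope appears in \cite{CCMW}. The new points are that the
manifold condition alone is equivalent to Lawrence's condition, the
determination of the PL type, and the classification which results.

\subsection*{2. Sign vectors and lopsided sets}
Let $E=\{1,\dots,d\}$ and let $\beta^d$ be the convex hull of the vectors
$\pm e_i$, $i\in E$. A {\sf sign vector} is an element $X\in\{+,-,0\}^E$.
We write $X\leq Y$, and say that $Y$ lies above $X$, if $Y$ agrees with $X$
on the support $\supp X$. A nonzero sign vector $X$ is identified with the
face of $\partial\beta^d$ with vertices $X_ie_i$, $i\in\supp X$.
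Every sign vector also labels the face
$$Q_X=\{x\in[-1,1]^E : x_i=X_i \mbox{ for } i\in\supp X\}$$
of the dual cube. The zeros of $X$ are the {\sf directions} of $Q_X$.
In particular $\{+,-\}^E$ is both the set of facets of $\beta^d$ and the set
of vertices of the cube.

\medskip
A subset $\T\subseteq\{+,-\}^E$ with complement $\T^c$ is {\sf trivial} if
$\T$ or $\T^c$ is empty, and it is {\sf symmetric} if $\T=-\T$.
We associate three complexes with it:

\medskip
\begin{tabular}{ll}
$W(\T)$: & the subcomplex of $\partial\beta^d$ generated by the facets in $\T$,\\
$M(\T)$: & the intersection $W(\T)\cap W(\T^c)$,\\
$C(\T)$: & the union of all faces of the cube whose vertices all belong to $\T$.
\end{tabular}

\medskip
For a sign vector $X$ let $\T_X$ be the set of all $T\in\T$ above $X$, with
the coordinates in $\supp X$ omitted. Then $C(\T)\cap Q_X$ is a copy of
$C(\T_X)$. The links of a face $X$ in $W(\T)$ and in $M(\T)$ are $W(\T_X)$
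and $M(\T_X)$, respectively. A nonzero $X$ is a face of $M(\T)$ if and only
if $\T_X$ is nontrivial.

If $X$ has a single nonzero entry, at $i$, then we get the two {\sf halves}
$\T_{+i}$ and $\T_{-i}$. We put $\T/i=\T_{+i}\cap\T_{-i}$. By iteration we
obtain $\T/I$ for $I\subseteq E$. Its elements correspond to the faces of
$C(\T)$ whose set of directions is $I$. If $X_i=0$ then $(\T/i)_X=\T_X/i$.

\subparagraph{Definition} (compare \cite{La})

The set $\T$ is {\sf lopsided} if none of the sets $\T_X$ is both symmetric
and nontrivial. It is {\sf locally lopsided} if this holds for all $X\neq0$
or, equivalently, if $\T_X$ is lopsided for all $X\neq0$.

\medskip
Both properties pass to the complement. A nontrivial locally lopsided set is
either lopsided or symmetric, but not both.

We shall use the nerve theorem \cite{Bj}: if a finite complex is covered by
subcomplexes all of whose nonempty intersections are contractible, then it is
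homotopy equivalent to the nerve of the covering. This equivalence is
compatible with passing to a subcovering.

\subparagraph{Lemma 1}
{\it The following conditions are equivalent:

{\rm (a)} $\T$ is lopsided.

{\rm (b)} Every nonempty $C(\T_X)$ is contractible.

{\rm (c)} Every nonempty $C(\T_X)$ has an odd Euler characteristic.}

\bigskip
{\sc Proof.}
Assume (a). By induction on $d$ we only have to prove (b) for $X=0$ and for
nontrivial $\T$. Since $\T$ is not symmetric, there is a $T\in\T$ with
$-T\notin\T$. A face of the cube which lies in none of the $d$ facets through
$T$ contains $-T$. Hence $C(\T)$ is covered by its intersections with these
$d$ facets. The multiple intersections are the complexes $C(\T_X)$ with
$0\neq X\leq T$. They are nonempty and, by induction, contractible.
So the nerve is a simplex, and $C(\T)$ is contractible.

Clearly (b) implies (c). If $\T_X$ is symmetric and nontrivial, then the
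central reflection permutes the faces of $C(\T_X)\neq\emptyset$ in pairs.
So the Euler characteristic is even, and (c) fails. \hfill$\Box$

\subparagraph{Lemma 2}
{\it If $\T$ is lopsided, or locally lopsided, then so is $\T/i$.
If $\T$ is lopsided and both halves $\T_{\pm i}$ are nonempty, then $\T/i$ is
nonempty.}

\bigskip
{\sc Proof.}
The complex $C(\T)$ consists of $C(\T_{+i})$ and $C(\T_{-i})$ in two opposite
facets of the cube, together with the cylinder over $C(\T/i)$ between them.
Therefore
$$\chi\big(C(\T)\big)=\chi\big(C(\T_{+i})\big)+\chi\big(C(\T_{-i})\big)
-\chi\big(C(\T/i)\big).$$
If $\T$ is lopsided and both halves are nonempty, then Lemma 1 gives
$\chi(C(\T/i))=1$. If one half is empty then $\T/i$ is empty. The same
applies to each $\T_X$ with $X_i=0$, so $\T/i$ satisfies (c) of Lemma 1.
The local statement follows by applying this to the sets $\T_X$ with
$X\neq0$. \hfill$\Box$

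\subparagraph{Lemma 3}
{\it If $\T$ is lopsided and nontrivial then $W(\T)$ is a PL ball of
dimension $d-1$.}

\bigskip
{\sc Proof.}
For $d=1$ it is a point. Let $d\geq2$ and $i\in E$. By induction the complex
of a nonempty half is a $(d-2)$-ball or the entire sphere
$\partial\beta^{d-1}$. In either case the cone over it is a $(d-1)$-ball
whose boundary contains the base. If one half is empty then $W(\T)$ is such
a cone. Otherwise
$$W(\T)=\big(e_i*W(\T_{+i})\big)\cup\big((-e_i)*W(\T_{-i})\big).$$
A face $X$ lies in both cones if and only if $X_i=0$ and both halves of
$\T_X$ are nonempty. By Lemma 2 this means that $(\T/i)_X$ is nonempty.
So the two cones intersect in $W(\T/i)$. The set $\T/i$ is lopsided and
nonempty by Lemma 2, and its complement is nonempty because $\T^c$ is.
By induction $W(\T/i)$ is a $(d-2)$-ball. Two PL balls which meet in a ball
of codimension one in their boundaries form a PL ball \cite[Ch.~3]{RS}.
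\hfill$\Box$

\subsection*{3. Hypersurfaces of the cross polytope}
A pure simplicial complex is a {\sf closed $\mathbb{Z}_2$-homology manifold}
if the link of each nonempty face has the $\mathbb{Z}_2$-homology of a sphere
of the appropriate dimension. This includes all triangulations of closed
topological manifolds.

\subparagraph{Theorem 1}
{\it For $d\geq3$ and a nonempty subcomplex $M$ of $\partial\beta^d$ the
following conditions are equivalent:

{\rm (a)} $M$ is a closed $\mathbb{Z}_2$-homology manifold of dimension $d-2$.

{\rm (b)} $M$ is a closed combinatorial manifold of dimension $d-2$.

{\rm (c)} $M=M(\T)$ for a nontrivial locally lopsided set $\T$.

\noindent
The pair $\{\T,\T^c\}$ is determined by $M$. Either $\T$ is lopsided, in
which case $M$ is a PL sphere bounding two PL balls, or $\T$ is symmetric.}

\bigskip
{\sc Proof.}
For any nontrivial $\T$ the complex $M(\T)$ is pure of dimension $d-2$.
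Indeed, if $\T_X$ is nontrivial then some edge of $Q_X$ joins $\T$ to $\T^c$.
The facets of $M(\T)$ correspond to these edges, and they form the mod 2
boundary of the chain $\T$.

Assume (a). The facets of $M$ form a mod 2 cycle of dimension $d-2\geq1$ in a
$(d-1)$-sphere. It bounds exactly two chains, and these are complementary
sets $\T,\T^c$. Hence $M=M(\T)$, and the pair is unique.

Let $X\neq0$ be a sign vector with $m$ zeros such that $\T_X$ is nontrivial.
We have to show that $\T_X$ is not symmetric. This is clear for $m=1$.
For $m\geq2$ the sphere $\partial\beta^m$ is the union of the two proper
subcomplexes $W(\T_X)$ and $W(\T^c_X)$. Their intersection is the link $L$ of
$X$ in $M$, which has the homology of $S^{m-2}$. In the Mayer--Vietoris
sequence with coefficients $\mathbb{Z}_2$ the map
$H_{m-1}(\partial\beta^m)\to\widetilde H_{m-2}(L)$ is injective, because
proper subcomplexes have no homology in degree $m-1$. So it is bijective, and
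both subcomplexes are acyclic. In particular $\chi(W(\T_X))=1$. If $\T_X$
were symmetric then the antipodal map would act freely on $W(\T_X)$, and the
Euler characteristic would be even. This proves (c).

Assume (c). The vertex links of $W(\T)$ are the complexes of the nonempty
halves of $\T$. By Lemma 3 each of them is a PL ball or the sphere
$\partial\beta^{d-1}$. Hence $W(\T)$ is a combinatorial manifold with
boundary $M(\T)$, and (b) follows. Obviously (b) implies (a).

The last assertion is Lemma 3, applied to $\T$ and $\T^c$. \hfill$\Box$

\bigskip
{\bf Remark 1:}
The other regular polytopes of dimension $d\geq5$ present no difficulty.
As above, a hypersurface is given by a partition of the facets into two
classes. In the simplex the result is the join of the boundaries of two
simplices, hence a sphere. In the cube, if the partition separates two
opposite facets, then each class forms a manifold which collapses to one
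facet, and we get a sphere. Otherwise we get the product of the boundaries of
two cubes.

\subsection*{4. Products of spheres and oriented matroids}
It remains to understand the symmetric case of Theorem 1.

\subparagraph{Definition} (compare \cite[Ch.~3]{OM})

Let $1\leq r\leq d-1$. A {\sf uniform oriented matroid} $\OM$ of rank $r$ on
$E$ is a set of sign vectors, its {\sf circuits}, with the following
properties:
\begin{enumerate}
\item Every $(r+1)$-subset of $E$ is the support of exactly two circuits.
These two are opposite, and no other supports occur.
\item (Elimination) If $A\neq-B$ are circuits with $A_i=-B_i\neq0$, then
there is a circuit $Z$ with $Z_i=0$ and $Z_j\in\{0,A_j,B_j\}$ for all $j$.
\end{enumerate}
A {\sf tope} is an element of $\{+,-\}^E$ which lies above no circuit.

\medskip
For a generic $r$-dimensional subspace $L\subset\mathbb{R}^d$ the open
orthants which meet $L$ are the topes of such an oriented matroid.
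These examples are called {\sf realizable}.

We note the following consequence of elimination:
$$\mbox{\it A sign vector lies below a tope if and only if it lies above no
circuit.}\eqno(*)$$
Indeed, suppose that $X$ lies above no circuit and that $X_i=0$. If the two
extensions of $X$ at $i$ lay above circuits $A$ and $B$, then
$A_i=-B_i\neq0$. All the other nonzero entries of $A$ and $B$ agree with $X$.
Such entries exist, so $A\neq-B$, and elimination would give a circuit below
$X$. Hence the zeros of $X$ can be filled one after the other. The converse
is trivial.

By $(*)$ the circuits are the minimal sign vectors which lie below no tope.
In particular $\OM$ is determined by its topes.

\subparagraph{Lemma 4}
{\it Let $\U$ be nontrivial, symmetric and locally lopsided. Then $C(\U)$ is
homotopy equivalent to a sphere $S^l$ with $0\leq l\leq d-2$. All maximal
faces of $C(\U)$ have dimension $l$. Each $l$-subset of $E$ is the set of
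directions of exactly two of them, and these two are opposite.}

\bigskip
{\sc Proof.}
For each $i$ both halves of $\U$ are nonempty and lopsided. By Lemma 1 and
the decomposition used for Lemma 2, $C(\U)$ is homotopy equivalent to the
unreduced suspension of $C(\U/i)$. The set $\U/i$ is symmetric and locally
lopsided, and its complement is nonempty. So either it is empty and
$C(\U)\simeq S^0$, or it satisfies the assumptions of the lemma.
By induction on $d$ we get $C(\U)\simeq S^l$ for some $l$.

This number does not depend on $i$. If $l=0$ then all $\U/i$ are empty.
So $C(\U)$ has no edges, and $\U$ consists of two opposite elements.
If $l\geq1$ then each $\U/i$ satisfies the assumptions, with
$C(\U/i)\simeq S^{l-1}$.

Now iterate. For $|I|<l$ the complex $C(\U/I)$ is connected and has at least
two vertices. Hence each of its vertices lies on an edge, and no face of
$C(\U)$ with directions $I$ is maximal. For $|I|=l$ the set $\U/I$ consists
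of two opposite elements. It is nontrivial, so $d-l\geq2$. For $|I|>l$ it is
empty. \hfill$\Box$

\subparagraph{Proposition 1} (J.~Lawrence \cite{La})

{\it A subset of $\{+,-\}^E$ is nontrivial, symmetric and locally lopsided if
and only if it is the set of topes of a uniform oriented matroid.}

\bigskip
{\sc Proof.}
Let $\T$ have the three properties, and apply Lemma 4 to $\U=\T^c$.
As circuits we take the sign vectors $A$ for which $Q_A$ is a maximal face of
$C(\U)$. The first axiom holds with $r=d-l-1$, and $\T$ consists of the
vectors which lie above no circuit.

Let $A\neq-B$ be circuits with $A_i=-B_i\neq0$, and let $I$ be the set of
their common zeros. Put $X_j=0$ if $A_j=-B_j$, and otherwise let $X_j$ be the
nonzero value among $A_j,B_j$. Then $X\neq0$, so $(\U/I)_X$ is lopsided.
Outside $I$, fill the zeros of $A$ with the entries of $B$, and the zeros of
$B$ with the entries of $A$. This gives two elements of $\U/I$ above $X$
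which differ at $i$. By Lemma 2 there is a face $Q_Y$ of $C(\U)$ such that
$Y\geq X$ and $Y$ vanishes on $I\cup\{i\}$. Any maximal face $Q_Z$ containing
$Q_Y$ gives the circuit $Z$ required for elimination.

\medskip
Conversely let $\T$ be the set of topes of a uniform oriented matroid. It is
symmetric, and it is nontrivial by $(*)$. Let $X\neq0$ have support $S$, and
let $\T_X$ be nontrivial. Call a circuit $A$ {\it admissible} if
$A_j\in\{0,X_j\}$ for all $j\in S$. Admissible circuits exist because some
non-tope lies above $X$. Choose one, $A$, with as few nonzero entries outside
$S$ as possible, and let $A'$ be its part outside $S$. Then $A'\neq0$ because
some tope lies above $X$.

The support of $A$ meets $S$. Otherwise we could exchange one element of it
for an element of $S$, and one of the two circuits on the new support would
contradict the choice of $A$. It follows that $-A$ is not admissible.

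Suppose that a circuit $B$ lies below the vector $(X,-A')$. Then $B$ is
admissible, so $B\neq-A$. By minimality its part outside $S$ is all of $-A'$.
Elimination at an element of $\supp A'$ gives an admissible circuit with
fewer nonzero entries outside $S$, a contradiction. By $(*)$ there is
therefore a tope $(X,U)$ with $U\geq-A'$. The vector $(X,-U)$ lies above $A$
and is not a tope. Thus $\T_X$ is not symmetric. \hfill$\Box$

\bigskip
If $\T$ is the set of topes of $\OM$ then, by Proposition 1, $\T^c$ is also
a set of topes. Its circuits are the minimal sign vectors all of whose full
extensions are topes of $\OM$, that is, the cocircuits of $\OM$.
So $\T^c$ belongs to the {\sf dual} oriented matroid $\OM^*$, which has rank
$d-r$ \cite[Section 3.4]{OM}. We write $W(\OM)=W(\T)$ and
$$M(\OM)=M(\T)=W(\OM)\cap W(\OM^*).$$
By $(*)$ this complex has a very short description:
{\it its faces are the nonzero sign vectors which lie above no circuit and
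above no cocircuit.}

For $B\subseteq E$ let $\partial\beta^B$ be the subcomplex of all faces with
support in $B$.

\subparagraph{Proposition 2}
{\it Let $\OM$ have rank $r$, and let $|B|=r$. Then $W(\OM)$ collapses to the
sphere $\partial\beta^B$. The complex $M(\OM)$ is PL homeomorphic to
$S^{r-1}\times S^{d-r-1}$.}

\bigskip
{\sc Proof.}
Let $\T$ be the set of topes and let $i\notin B$. Denote by $W'$ the
subcomplex of $W(\OM)$ of all faces $X$ with $X_i=0$. Then
$$W(\OM)=W'\cup\big(e_i*W(\T_{+i})\big)\cup\big((-e_i)*W(\T_{-i})\big).$$
Each of the two cones meets the rest exactly in its base. The halves of $\T$
are opposite to one another, so they are both nontrivial. By Lemma 3 the
bases are PL balls. A cone over a ball collapses to its base, hence $W(\OM)$
collapses to $W'$. If $r=d-1$ then $W'=\partial\beta^B$ by $(*)$. Otherwise
the circuits which vanish at $i$ form a uniform oriented matroid $\OM'$ of
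rank $r$ on $E\setminus\{i\}$. By $(*)$ we have $W'=W(\OM')$, and we continue
by induction.

Both $W(\OM)$ and $W(\OM^*)$ are PL manifolds with boundary $M(\OM)$.
Let $R$ be the union of $W(\OM)$ and a collar of the boundary in $W(\OM^*)$.
Then $R$ is a compact manifold and a neighborhood of $\partial\beta^B$, and
it collapses to $\partial\beta^B$. So it is a regular neighborhood of that
sphere \cite[Ch.~3]{RS}. On the other hand $\partial\beta^d$ is the join of
$\partial\beta^B$ and $\partial\beta^{E\setminus B}$. By the uniqueness of
regular neighborhoods we get $R\cong S^{r-1}\times D^{d-r}$. Finally
$\partial R\cong M(\OM)$. \hfill$\Box$

\bigskip
Theorem 1 and Propositions 1 and 2 together give the classification.

\subparagraph{Theorem 2}
{\it Let $d\geq3$. The assignment $\{\OM,\OM^*\}\mapsto M(\OM)$ is a
bijection from the dual pairs of uniform oriented matroids on $E$ to the
hypersurfaces in $\partial\beta^d$ which are not spheres. If the ranks are
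$k+1$ and $l+1$ then $M(\OM)$ is a centrally-symmetric combinatorial
triangulation of $S^k\times S^l$.}

\subparagraph{Corollary}
{\it A closed $m$-manifold, $m\geq1$, which has a centrally-symmetric
triangulation with at most $2m+4$ vertices is a sphere or a product of two
spheres.}

\bigskip
Indeed, the triangulation is a subcomplex of $\partial\beta^{m+2}$.

\bigskip
{\bf Remark 2:}
The product $M(\OM)$ splits $\partial\beta^d$ in the same way as a Clifford
torus splits the sphere, but the splitting need not have a linear core.
The interior of $W(\OM)$ contains $L\cap\partial\beta^d$ for some
$r$-dimensional subspace $L$ if and only if $\OM$ is realizable. To see this,
perturb $L$ into a generic position. Its topes are then topes of $\OM$, and
all uniform oriented matroids of rank $r$ on $d$ elements have the same
number of topes \cite{OM}. The converse is clear. Non-realizable examples
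exist for $(r,d)=(4,8)$ and $(3,9)$ \cite[Ch.~8]{OM}, that is, for
$S^3\times S^3$ and $S^2\times S^5$.

\subsection*{5. Hamiltonian hypersurfaces and their number}
From now on let $1\leq k\leq l$ and $d=k+l+2$.

\subparagraph{Theorem 3}
{\it For every $\OM$ of rank $k+1$ the manifold $M(\OM)$ is $k$-Hamiltonian.
For $k=l$ every $k$-Hamiltonian $2k$-manifold in $\partial\beta^d$ is of this
form. Every centrally-symmetric triangulation of $S^k\times S^l$ with $2d$
vertices is isomorphic to some $M(\OM)$ of rank $k+1$. Two of them are
isomorphic if and only if the oriented matroids differ by relabeling,
reorientation and, if $k=l$, duality.}

\bigskip
{\sc Proof.}
Circuits have $k+2$ and cocircuits have $l+2$ nonzero entries. So $M(\OM)$
contains the $k$-skeleton of $\beta^d$, but not the $(k+1)$-skeleton.

Let $k=l$, and let $M(\T)$ be a $k$-Hamiltonian hypersurface. Suppose that
$\T$ is lopsided, and choose $B\subset E$ with $|B|=k+1$. Every sign vector
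with support $B$ lies below an element of $\T$. By Lemma 2, for $i\in B$,
every sign vector with support $B\setminus\{i\}$ lies below an element of
$\T/i$. Repeating this we find that $\T/B$ is nonempty. So some sign vector
with support $E\setminus B$ lies below no element of $\T^c$. It is a $k$-face
of $\beta^d$ which is missing in $M(\T)$, a contradiction. Hence $\T$ is the
set of topes of an oriented matroid. Its circuits and cocircuits have at
least $k+2$ nonzero entries, so its rank is $k+1$.

In a centrally-symmetric triangulation no vertex is joined to its antipode.
Numbering the $d$ antipodal pairs turns a triangulation of $S^k\times S^l$
with $2d$ vertices into a hypersurface, and Theorem 2 applies. Since
$k\geq1$, the only missing edges of $M(\OM)$ are the $d$ diagonals. Therefore
every isomorphism between two such complexes is a signed permutation of the
coordinates. It carries one pair $\{\T,\T^c\}$ to the other one, by the
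uniqueness in Theorem 1. Signed permutations are the relabelings and
reorientations, and $\OM^*$ has the same rank as $\OM$ only if $k=l$.
\hfill$\Box$

\bigskip
Table 1 now follows from the known enumerations, see \cite{OM}, \cite{FF}.
Up to relabeling and reorientation there is only one uniform oriented matroid
of rank 2 on $d$ elements. In rank 3 there are $4,11,135,4382$ of them on
$6,7,8,9$ elements, and in rank 4 there are 2628 on 8 elements. For
$S^2\times S^2$ duality identifies none of the four classes: it preserves the
number of triangles of the corresponding arrangement of six lines, these
numbers are $6,6,7,10$, and the alternating class with 6 triangles is
self-dual. So besides the three cyclic triangulations of \cite{LS} there is
exactly one more.

\subparagraph{Theorem 4}
{\it With $b=\binom{d}{k+1}$ we have
$$\frac{b}{(k+1)(l+1)+1}-\log_2\big(2^{d+1}d!\big)\ \leq\ \log_2N(k,l)\ \leq\ b .$$}

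{\sc Proof.}
Put $r=k+1$. We use the description by chirotopes
\cite[Sections 3.5, 3.6]{OM}. The uniform oriented matroids of rank $r$
correspond bijectively to the pairs $\pm\varphi$ of alternating functions,
from $r$-tuples of distinct elements of $E$ to $\{+,-\}$, with the following
property: for each $(r-2)$-tuple $I$ and any four further elements $p,q,u,v$
the three signs
$$\varphi(I,p,q)\varphi(I,u,v),\qquad-\varphi(I,p,u)\varphi(I,q,v),\qquad
\varphi(I,p,v)\varphi(I,q,u)$$
are not all equal. There are at most $2^b$ such functions, which gives the
upper bound.

For the lower bound we use subsets with a fixed sum, as in the construction
of constant weight codes in \cite{GS}. The sum of an $r$-subset of $E$ takes
$(k+1)(l+1)+1$ values. So there is a value $s$ which is taken by
$m\geq b/((k+1)(l+1)+1)$ subsets. We call these subsets {\it special}.
Consider the vectors
$$w_i=(1,\ i,\ \dots,\ i^{r-2},\ i^r-s\,i^{r-1})\in\mathbb{R}^r,\qquad i\in E.$$
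The determinant of $w_{i_1},\dots,w_{i_r}$ is the Vandermonde determinant
multiplied by $i_1+\dots+i_r-s$. It vanishes exactly for the special subsets.
Let $\varphi$ be the sign of the determinant where it is nonzero, and choose
an arbitrary sign for each special subset in increasing order.

The three products of determinants corresponding to the three signs above
have sum zero, by the Grassmann--Pl\"ucker relation. Two $r$-subsets which
occur in different products differ by the exchange of one element, so they
are not both special. Hence at most one product vanishes. If one does, the
other two have opposite signs. If none does, they do not all have the same
sign. So each of the $2^m$ choices is a chirotope, and we get at least
$2^{m-1}$ oriented matroids. By Theorem 3 at most $2^dd!$ of them give the
same combinatorial type, because the reorientation of all elements acts
trivially. \hfill$\Box$

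\bigskip
For $k=l$ we have $4^{k+1}/(2k+3)\leq b\leq4^{k+1}$, and part 3 of the Main
Theorem follows.

\subsection*{6. Tightness and symmetry}
An embedding of a closed manifold $M$ into Euclidean space is {\sf tight} if
$H_*(M\cap h)\to H_*(M)$ is injective for every open halfspace $h$, with
coefficients in a field, see \cite{Ku} and \cite[Section 5]{EK}.

\subparagraph{Proposition 3}
{\it Every $M(\OM)\subset\mathbb{R}^d$ is tight over every field.}

\bigskip
{\sc Proof.}
Write $M=M(\OM)=M(\T)$ and $W=W(\T)$. The set $M\cap h$ deformation retracts
to the subcomplex induced by the vertices in $h$. Either these vertices or
the remaining ones contain no antipodal pair. Since $M$ is orientable,
Poincar\'e--Lefschetz duality shows that injectivity for one of two
complementary induced subcomplexes implies it for the other. So it suffices
to consider the subcomplex $M[X]$ induced by the vertices of a face $X$ of
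$\beta^d$.

If $X$ belongs to $M$ then $M[X]$ is a simplex. Otherwise we may assume,
after exchanging $\T$ and $\T^c$ if necessary, that $X$ is not a face of $W$.
Then it is a face of $W(\T^c)$, and $M[X]=W[X]$.

Cover $C(\T)$ by its intersections with the $2d$ facets of the cube. By
Lemma 1 all nonempty multiple intersections are contractible, and the nerve
is $W$. The facets $\{x_i=X_i\}$ with $i\in\supp X$ already cover $C(\T)$.
For a face of the cube which lies in none of them has a vertex above $-X$,
and by symmetry no tope lies above $-X$. The nerve of this subcovering is
$W[X]$. Hence the inclusion $W[X]\subset W$ is a homotopy equivalence.
It factors through $M$, so $H_*(M[X])\to H_*(M)$ is injective. \hfill$\Box$

\bigskip
Finally we turn to the questions about symmetry in \cite[Section 6]{EK}.
There it is observed that $S^2\times S^4$ and $S^2\times S^6$ are missing from
the census of examples with a dihedral group, and a series of dihedral
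triangulations of $S^k\times S^k$ for all $k$ is proposed. Klee and Novik
\cite[Theorem 1.1]{KN} proved that their example has a vertex-transitive
dihedral group of order $4d$ if $k$ or $l$ is odd. The remaining cases are as
follows.

\subparagraph{Proposition 4}
{\it Let $k$ and $l$ be even. If $k=l$ then there is a centrally-symmetric
triangulation of $S^k\times S^l$ with $2d$ vertices and a vertex-transitive
dihedral group of order $4d$. If $k<l$ then no centrally-symmetric
triangulation with $2d$ vertices has a vertex-transitive cyclic group.}

\bigskip
{\sc Proof.}
Let $k=l$, and let $\T$ be the set of vectors with at most $k$ sign changes.
These are the topes of the alternating oriented matroid, and $M(\T)$ is the
example of \cite{KN}. Since $k$ is even, $\T$ is invariant under the cyclic
shift $R$ of the coordinates and under their reversal $V$. The multiplication
$A$ by the alternating vector $(+,-,+,-,\dots)$ exchanges $\T$ and $\T^c$.
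These maps already occur in \cite{KN}. All three preserve $M(\T)$. As $d$ is
even, we have $AR=-RA$ and $VAV=-A$. For $\rho=RA$ it follows that
$$\rho^d=(-1)^{d/2}R^d=-1,\qquad V\rho V=\rho^{-1},$$
where we use that $d/2=k+1$ is odd. So $\rho$ permutes the $2d$ vertices
cyclically, and $\rho,V$ generate the required group.

Now let $k<l$, and suppose that an automorphism $\rho$ of the triangulation
permutes the $2d$ vertices cyclically. By Theorem 3 the triangulation is some
$M(\OM)$ of rank $k+1$, and $\rho$ is a signed permutation. The antipodal map
commutes with the $2d$-cycle $\rho$, so it is a power of $\rho$, namely
$\rho^d$. The two sides $W(\OM)\simeq S^k$ and $W(\OM^*)\simeq S^l$ cannot be
exchanged. Hence $\rho$ acts on $H_k(W(\OM);\mathbb{Z})\cong\mathbb{Z}$ by a
sign, and $\rho^d$ acts trivially because $d$ is even. But by Proposition 2
this group is generated by the sphere $\partial\beta^B$ with $|B|=k+1$. On
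this even-dimensional sphere the antipodal map has degree $-1$, a
contradiction. \hfill$\Box$

\bigskip
{\bf Remark 3:}
The proof of Theorem 1 depends on the fact that a hypersurface has two sides.
It gives no information in the next regular case $d=2k+4$, where the
codimension is three and the ``genus'' is $2k+3$. It would be interesting to
know whether the 16-vertex example in \cite{EK} is part of a series for all
$k$, and whether such a series can also be described by sign vector axioms.

\end{document}
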